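# A short proof of the strong magnetic field limit for the nonlinear Iwatsuka-type model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richman and Sparber proved that a planar nonlinear Schrödinger equation with a strong magnetic field in Landau gauge is approximated by a non-dispersive averaged equation, with error $O(\varepsilon)$ for data with fifteen weighted derivatives. We give a short, self-contained proof. A Fourier multiplier close to the identity conjugates the whole linear part to the harmonic oscillator. The equation then becomes a periodic ODE with no singular term, and one Grönwall estimate finishes the proof. The argument needs only two weighted derivatives and also covers variable coupling.

## 1. The result

Fix an integer $\sigma\ge1$ and a real number $b\neq0$. For $(x,y)\in\mathbb R^2$ and $0<\varepsilon\le1$, consider

$$
i\partial_t\psi^\varepsilon=\frac1{\varepsilon^2}H\psi^\varepsilon-\frac12\partial_y^2\psi^\varepsilon-\frac{ib}{\varepsilon}x\partial_y\psi^\varepsilon+\lambda(\varepsilon x,y)N(\psi^\varepsilon),\qquad \psi^\varepsilon(0)=\psi_0, \tag{1}
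$$

where $H=-\frac12\partial_x^2+\frac12b^2x^2$ and $N(u)=|u|^{2\sigma}u$. With $P=2\pi/|b|$, the effective equation is

$$
i\partial_t\phi=\lambda(0,y)F_{\rm av}(\phi),\qquad \phi(0)=\psi_0,\qquad
F_{\rm av}(u)=\frac1P\int_0^P e^{i\theta H}N(e^{-i\theta H}u)\,d\theta. \tag{2}
$$

For an integer $k\ge0$, let $\Sigma^k$ be the space of $u\in L^2(\mathbb R^2)$ with

$$
\|u\|_{\Sigma^k}^2=\|u\|_{L^2}^2+\|H^{k/2}u\|_{L^2}^2+\|\partial_y^ku\|_{L^2}^2<\infty .
$$

Write $C_b^m$ for the real functions on $\mathbb R^2$ whose derivatives of order at most $m$ are bounded and continuous.

**Theorem.** *Let $m\ge2$ be an integer, $\lambda\in C_b^m$ and $\psi_0\in\Sigma^m$.*

*(i) Equation (2) has a unique maximal solution $\phi\in C^1([0,T_{\max}),\Sigma^m)$, with $T_{\max}\in(0,\infty]$. It depends continuously on $\psi_0$.*

*(ii) For each $T\in(0,T_{\max})$ there are $\varepsilon_T,C_T>0$ such that, for $0<\varepsilon<\varepsilon_T$, equation (1) has a unique solution*

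$$\psi^\varepsilon\in C([0,T],\Sigma^m)\cap C^1([0,T],\Sigma^{m-2}),$$

*and*

$$
\sup_{0\le t\le T}\|\psi^\varepsilon(t)\|_{\Sigma^m}\le C_T,\qquad
\sup_{0\le t\le T}\|\psi^\varepsilon(t)-e^{-itH/\varepsilon^2}\phi(t)\|_{L^2}\le C_T\,\varepsilon .
$$

*(iii) Moreover, $\sup_{0\le t\le T}\|\psi^\varepsilon(t)-e^{-itH/\varepsilon^2}\phi(t)\|_{\Sigma^m}\to0$ as $\varepsilon\to0$.*

### Previous results

The main theorem of Richman and Sparber [RS, Theorem 1.1] is (i) and (ii) for $m=15$ and constant $\lambda$. Their Theorem 1.2 treats $m=2$ and $\lambda\in W^{15,\infty}$, with convergence in $L^2$ but no rate. Both are contained in the theorem above. They leave open how much regularity is needed for a rate. I know of no other proof of their results.

Their proof uses the averaging techniques of [BCM, DM, FMS]. It filters (1) by $e^{itH/\varepsilon^2}$, which leaves an oscillating term of size $1/\varepsilon$. A second-order expansion shows that this term cancels the dispersion in $y$, up to five remainders. Two of these are triple Hermite series, and estimating them costs fifteen derivatives.

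For a related three-dimensional model in symmetric gauge, Frank, Méhats and Sparber [FMS] proved an $O(\varepsilon^2)$ estimate in $L^2$, and Kawakami [K] proved convergence in the norm of the data. That model has no term of size $1/\varepsilon$. As explained in [RS], a change of gauge does not reduce (1) to that setting, because it makes the data highly oscillatory.

### What is new

We filter by the *full* linear flow. This flow is exactly periodic up to sign, and it is $O(\varepsilon)$-close to the oscillator flow uniformly in time, so the singular term never appears. We then run the same Grönwall estimate in $\Sigma^m$ and in $L^2$. This removes four parts of the proof in [RS]:

- the second-order expansion and its five remainder estimates;
- the $\varepsilon$-dependent norms and the inductive proof of their equivalence;
- the Moser estimate and the $L^\infty$ interpolation argument;
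- the regularization of the data and the separate proof for variable $\lambda$.

The proof also gives more: the rate $O(\varepsilon)$ for $m=2$, and statement (iii). Section 4, which is not needed for the theorem, shows that the rate is sharp and that $m=2$ is the least integer for which it holds.

The ingredients are classical. The conjugation is Landau's shift of the centre of the oscillator [L], and Steps 3 and 4 below are first-order periodic averaging for ODEs (see [SVM]). Richman and Sparber remark that Egorov-type results might replace parts of their analysis, but do not pursue this. Our argument relies on the field being constant, as it is in their theorems.

Besides basic facts about Hermite functions and the Fourier transform, we use Grönwall's inequality, the planar Sobolev embeddings $W^{1,2}\subset L^4$ and $W^{2,2}\subset L^\infty$, and the following form of the Picard–Lindelöf theorem.

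> Let $X$ be a Banach space. Let $g:\mathbb R\times X\to X$ be continuous, and bounded and Lipschitz in $u$ on each ball, uniformly in $t$. Then $\dot u=g(t,u)$, $u(0)=u_0$, has a unique maximal forward $C^1$ solution. It depends continuously on $u_0$, and it is unbounded if its lifespan is finite.

## 2. Two lemmas

The first lemma is standard (compare [BCM]); we prove it for completeness. Put

$$[u]_k=\sum_{j+|\alpha|\le k}\|x^j\partial^\alpha u\|_{L^2},\qquad \partial^\alpha=\partial_x^{\alpha_1}\partial_y^{\alpha_2}.$$

**Lemma 1.** *We have $\Sigma^k=\{u:[u]_k<\infty\}$, with equivalent norms. If $m\ge2$, then*

$$\|uv\|_Y\le C\|u\|_{\Sigma^m}\|v\|_Y\qquad\text{for } Y=L^2\text{ and } Y=\Sigma^m. \tag{3}$$

*Proof.* Write $u=\sum_n\chi_n(x)u_n(y)$, where the $\chi_n$ are the orthonormal Hermite functions, $H\chi_n=|b|(n+\frac12)\chi_n$. Then

$$\|u\|_{\Sigma^k}^2\simeq\sum_n\int(1+n+\eta^2)^k|\hat u_n(\eta)|^2\,d\eta .$$

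Both $x\chi_n$ and $\chi_n'$ are combinations of $\chi_{n\pm1}$ with coefficients $O(\sqrt{n+1})$. So $x$, $\partial_x$ and $\partial_y$ map $\Sigma^{l+1}$ boundedly to $\Sigma^l$ for every $l\ge0$, and $[u]_k\le C\|u\|_{\Sigma^k}$.

Conversely, let $u\in C_c^\infty$. The operator $H^k$ is a linear combination of products of $2k$ factors, each equal to $x$ or $\partial_x$. Moving $k$ factors to the other side of $\langle H^ku,u\rangle$ gives $\|u\|_{\Sigma^k}\le C[u]_k$. Cutting off and mollifying extends this to all $u$ with $[u]_k<\infty$.

For $Y=L^2$, (3) follows from $\Sigma^m\subset W^{2,2}\subset L^\infty$. For $Y=\Sigma^m$, Leibniz's rule reduces it to bounding $x^j\,\partial^\beta u\,\partial^\gamma v$ in $L^2$ when $j+|\beta|+|\gamma|\le m$. If $\beta$ or $\gamma$ is zero, put the undifferentiated function in $L^\infty$ and the rest in $L^2$. Otherwise $j+|\beta|\le m-1$ and $|\gamma|\le m-1$, so $x^j\partial^\beta u$ and $\partial^\gamma v$ are both controlled in $W^{1,2}\subset L^4$. ∎

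The second lemma is the key. Completing the square, the linear part of (1) is $\varepsilon^{-2}H_\varepsilon$, where

$$H_\varepsilon=-\tfrac12\partial_x^2+\tfrac12(bx-i\varepsilon\partial_y)^2 .$$

For real $\varepsilon$, define a unitary Fourier multiplier $U_\varepsilon$ by

$$\widehat{U_\varepsilon u}(\xi,\eta)=e^{i\varepsilon\xi\eta/b}\,\hat u(\xi,\eta).$$

It commutes with derivatives. Since $x$ acts as $i\partial_\xi$ on the Fourier side,

$$xU_\varepsilon=U_\varepsilon\,(x+i\varepsilon b^{-1}\partial_y). \tag{4}$$

Hence $U_\varepsilon\, bx\, U_{-\varepsilon}=bx-i\varepsilon\partial_y$, and so

$$H_\varepsilon=U_\varepsilon HU_{-\varepsilon}. \tag{5}$$

We therefore introduce the unitary group

$$S_\varepsilon(\theta)=U_\varepsilon\, e^{-i\theta H}\,U_{-\varepsilon},\qquad\text{so that } S_0(\theta)=e^{-i\theta H}.$$

**Lemma 2.** *The following hold with constants independent of $\varepsilon\in[0,1]$ and $\theta\in\mathbb R$.*

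*(a) For each $k$, $\|S_\varepsilon(\theta)u\|_{\Sigma^k}\le C\|u\|_{\Sigma^k}$, and $(\varepsilon,\theta,u)\mapsto S_\varepsilon(\theta)u$ is continuous from $[0,1]\times\mathbb R\times\Sigma^k$ to $\Sigma^k$.*

*(b) $S_\varepsilon(\theta+P)=-S_\varepsilon(\theta)$. For $u\in\Sigma^2$, we have $i\partial_\theta S_\varepsilon(\theta)u=H_\varepsilon S_\varepsilon(\theta)u$ in $L^2$.*

*(c) $\|(S_\varepsilon(\theta)-S_0(\theta))u\|_{L^2}\le C\varepsilon\|u\|_{\Sigma^2}$.*

*Proof.* The operator $S_0(\theta)$ multiplies $u_n$ by $e^{-i\theta|b|(n+1/2)}$. So $S_0$ is a strongly continuous group of isometries of each $\Sigma^k$, and $S_0(P)=-1$. By (4),

$$x^j\partial^\alpha U_\varepsilon u=U_\varepsilon(x+i\varepsilon b^{-1}\partial_y)^j\partial^\alpha u .$$

For $j+|\alpha|\le k$ and $|\varepsilon|\le1$, the right side has $L^2$ norm at most $C[u]_k$ and is continuous in $\varepsilon$ with values in $L^2$. By Lemma 1, $U_\varepsilon$ is thus uniformly bounded and strongly continuous on $\Sigma^k$ for $|\varepsilon|\le1$. This proves (a).

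Part (b) follows from $S_0(P)=-1$ and (5), since $U_{-\varepsilon}u\in\Sigma^2$ lies in the domain of $H$.

For (c), the inequality $|e^{is}-1|\le|s|$ gives

$$\|(U_{\pm\varepsilon}-1)u\|_{L^2}\le\frac{\varepsilon}{|b|}\|\partial_x\partial_yu\|_{L^2}\le C\varepsilon\|u\|_{\Sigma^2}.$$

Apply this to both terms of $S_\varepsilon-S_0=U_\varepsilon S_0(U_{-\varepsilon}-1)+(U_\varepsilon-1)S_0$. ∎

## 3. Proof of the theorem

Let $X=\Sigma^m$. Throughout, $Y$ stands for either $X$ or $L^2$. Put $\lambda_\varepsilon(x,y)=\lambda(\varepsilon x,y)$ and define

$$f_\varepsilon(\theta,u)=-i\,S_\varepsilon(-\theta)\big[\lambda_\varepsilon N(S_\varepsilon(\theta)u)\big],\qquad 0\le\varepsilon\le1 .$$

### Step 1. The vector field

We claim that $f$ is continuous from $[0,1]\times\mathbb R\times X$ to $X$ and $P$-periodic in $\theta$. We also claim that for each $R$ there is an $L$, independent of $\varepsilon$ and $\theta$, such that

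$$\|f_\varepsilon(\theta,u)-f_\varepsilon(\theta,v)\|_Y\le L\|u-v\|_Y, \tag{6}$$

$$\|f_\varepsilon(\theta,u)-f_0(\theta,u)\|_{L^2}\le L\varepsilon \tag{7}$$

whenever $\|u\|_X,\|v\|_X\le R$.

Since $N(u)=u^{\sigma+1}\bar u^{\sigma}$, inequality (3) shows that $N$ maps $X$ to $X$ and is Lipschitz for the $Y$-norm on bounded subsets of $X$. The derivatives of $\lambda_\varepsilon$ of order at most $m$ are uniformly bounded and pointwise continuous in $\varepsilon$. By Leibniz's rule and dominated convergence, multiplication by $\lambda_\varepsilon$ is therefore uniformly bounded and strongly continuous on $Y$. With Lemma 2(a), this gives the continuity of $f$ and (6). Periodicity follows from Lemma 2(b), because $N$ is odd.

For (7), put $w=S_0(\theta)u$ and write

$$
\begin{aligned}
i(f_\varepsilon-f_0)(\theta,u)={}&S_\varepsilon(-\theta)\,\lambda_\varepsilon\big[N(S_\varepsilon(\theta)u)-N(w)\big]\\
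&+S_\varepsilon(-\theta)\,(\lambda_\varepsilon-\lambda_0)N(w)\\
&+\big(S_\varepsilon(-\theta)-S_0(-\theta)\big)\,\lambda_0N(w).
\end{aligned}
$$

The functions $N(w)$ and $\lambda_0N(w)$ are bounded in $X\subset\Sigma^2$. The first and third terms are $O(\varepsilon)$ in $L^2$ by Lemma 2(c) and the Lipschitz property of $N$. So is the second, since $|\lambda_\varepsilon-\lambda_0|\le\varepsilon|x|\,\|\partial_x\lambda\|_{L^\infty}$. This proves the claims.

### Step 2. Both equations are ODEs in $X$

Multiplication by $\lambda(0,y)$ commutes with $e^{i\theta H}$. Hence (2) reads

$$\dot\phi=f_{\rm av}(\phi),\qquad f_{\rm av}(u)=\frac1P\int_0^Pf_0(\theta,u)\,d\theta .$$

By (6), the Picard–Lindelöf theorem applies. This proves (i).

In (1), substitute $\psi^\varepsilon(t)=S_\varepsilon(t/\varepsilon^2)v(t)$. By Lemma 2(a),(b) and the product rule, $\psi^\varepsilon$ lies in $C([0,T],X)\cap C^1([0,T],L^2)$ if and only if $v$ does, and then

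$$i\partial_t\psi^\varepsilon-\varepsilon^{-2}H_\varepsilon\psi^\varepsilon=S_\varepsilon(t/\varepsilon^2)\,i\dot v .$$

In this class, (1) is therefore equivalent to

$$\dot v=f_\varepsilon(t/\varepsilon^2,v),\qquad v(0)=\psi_0. \tag{8}$$

For such solutions, the right side of (8) is continuous in $X$, and that of (1) is continuous in $\Sigma^{m-2}$. So automatically $v\in C^1([0,T],X)$ and $\psi^\varepsilon\in C^1([0,T],\Sigma^{m-2})$.

By Picard–Lindelöf, (8) has a unique maximal solution $v$. This gives uniqueness in (ii). It remains to show that $v$ exists on $[0,T]$ and to prove the estimates.

### Step 3. The function $\phi$ almost solves (8)

Fix $T<T_{\max}$. Let $R=1+\max_{[0,T]}\|\phi\|_X$, and take $L$ from Step 1. Put $g=f_0-f_{\rm av}$. On the ball of radius $R$ in $X$, the map $g(\theta,\cdot)$ is $2L$-Lipschitz. Since $f_0(\theta,0)=0$, it is also bounded there by $2LR$, and $\|\dot\phi\|_X\le LR$ on $[0,T]$.

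For $t\le T$, cut $[0,t]$ into intervals of length $h=P\varepsilon^2$ and one shorter remainder. Since $g$ has mean zero in $\theta$, on each full interval $[a,a+h]$ we have

$$
\Big\|\int_a^{a+h} g\big(\tfrac s{\varepsilon^2},\phi(s)\big)ds\Big\|_X
=\Big\|\int_a^{a+h}\Big[g\big(\tfrac s{\varepsilon^2},\phi(s)\big)-g\big(\tfrac s{\varepsilon^2},\phi(a)\big)\Big]ds\Big\|_X\le 2L^2Rh^2 .
$$

There are at most $T/h$ full intervals, and the remainder contributes at most $2LRh$. Hence

$$\Big\|\int_0^t g(s/\varepsilon^2,\phi(s))\,ds\Big\|_X\le K\varepsilon^2,\qquad K=2LRP(1+LT). \tag{9}$$

The same bound holds in $L^2$, whose norm is smaller. Next, let

$$\delta_Y(\varepsilon)=\sup_{\theta\in\mathbb R,\ 0\le s\le T}\|(f_\varepsilon-f_0)(\theta,\phi(s))\|_Y .$$

Then

$$\delta_{L^2}(\varepsilon)\le L\varepsilon,\qquad \delta_X(\varepsilon)\to0\quad\text{as }\varepsilon\to0. \tag{10}$$

The first statement is (7). The second holds because $(\varepsilon,\theta,s)\mapsto f_\varepsilon(\theta,\phi(s))\in X$ is periodic in $\theta$ and uniformly continuous on the compact set $[0,1]\times[0,P]\times[0,T]$.

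### Step 4. Grönwall's inequality

Subtracting the integral equations for $v$ and $\phi$ gives

$$
v(t)-\phi(t)=\int_0^t\Big[f_\varepsilon\big(\tfrac s{\varepsilon^2},v(s)\big)-f_\varepsilon\big(\tfrac s{\varepsilon^2},\phi(s)\big)\Big]ds+\int_0^t(f_\varepsilon-f_0+g)\big(\tfrac s{\varepsilon^2},\phi(s)\big)\,ds .
$$

Let $[0,\tau]\subset[0,T]$ be any interval on which $v$ exists and $\|v\|_X\le R$. By (6), (9) and Grönwall's inequality,

$$\|v(t)-\phi(t)\|_Y\le e^{LT}\big(T\delta_Y(\varepsilon)+K\varepsilon^2\big),\qquad 0\le t\le\tau. \tag{11}$$

First take $Y=X$. By (10), we can choose $\varepsilon_T\in(0,1]$ so that the right side is at most $\frac12$ for $\varepsilon<\varepsilon_T$. Then $\|v\|_X\le R-\frac12$ on every such interval. Since $\|v(0)\|_X<R$, there can be no first time in $[0,T]$ at which $\|v\|_X=R$. So $v$ stays in the ball and exists on all of $[0,T]$, and (11) holds with $\tau=T$. By Step 2 and Lemma 2(a), $\psi^\varepsilon$ exists in the stated class and $\|\psi^\varepsilon(t)\|_X\le CR$.

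Finally,

$$
\psi^\varepsilon(t)-e^{-itH/\varepsilon^2}\phi(t)=S_\varepsilon(t/\varepsilon^2)\big(v(t)-\phi(t)\big)+(S_\varepsilon-S_0)(t/\varepsilon^2)\,\phi(t).
$$

In $L^2$, both terms are $O(\varepsilon)$ uniformly on $[0,T]$, by (10), (11) and Lemma 2(c). This proves (ii).

In $X$, the first term tends to zero uniformly by (10), (11) and Lemma 2(a). So does the second, because $S_\varepsilon(\theta)\phi(t)$ is $2P$-periodic in $\theta$ and uniformly continuous on $[0,1]\times[0,2P]\times[0,T]$. This proves (iii). ∎

## 4. Sharpness

Take $\lambda=0$. For any $\psi_0\in L^2$, the solutions of (1) and (2) are then $\psi^\varepsilon(t)=S_\varepsilon(t/\varepsilon^2)\psi_0$ and $\phi(t)=\psi_0$.

**Proposition.** *Let $\lambda=0$, $\psi_0\in L^2$ and $T>0$. Then*

$$
\liminf_{\varepsilon\to0}\ \frac1\varepsilon\sup_{0\le t\le T}\|\psi^\varepsilon(t)-e^{-itH/\varepsilon^2}\phi(t)\|_{L^2}\ \ge\ \frac2{|b|}\,\|\partial_x\partial_y\psi_0\|_{L^2},
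$$

*where the right side is $+\infty$ if $\partial_x\partial_y\psi_0\notin L^2$.*

*Proof.* Let $Ju(x,y)=u(-x,y)$. Since $\chi_n$ has parity $(-1)^n$, we have $S_0(P/2)=-iJ$. Also $U_\varepsilon J=JU_{-\varepsilon}$, so $S_\varepsilon(P/2)=-iJU_{-2\varepsilon}$. With the unitary normalization of the Fourier transform, the error at time $t=P\varepsilon^2/2$ is therefore exactly

$$\|(U_{-2\varepsilon}-1)\psi_0\|_{L^2}=\|2\sin(\varepsilon\xi\eta/b)\,\hat\psi_0\|_{L^2}.$$

Divide by $\varepsilon$ and apply Fatou's lemma. ∎

The lower bound is positive for every $\psi_0\ne0$, so $O(\varepsilon)$ cannot be replaced by $o(\varepsilon)$ in the theorem. It is infinite for $\psi_0=|x+y|e^{-x^2-y^2}\in\Sigma^1$. Thus $m=2$ is the least integer for which the rate $O(\varepsilon)$ holds for all data in $\Sigma^m$. For this rate and this scale of spaces, this answers the regularity question raised in [RS].
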